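\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Meromorphic $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

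\begin{abstract}
For $1<p<\infty$, $p\ne2$, we prove that a $p$-harmonic function in a ball of center $x_0$ and radius $r$ which continues meromorphically to the corresponding complex ball satisfies $\abs{D^2u(x_0)}\le C(n,p)\,r^{-1}\abs{Du(x_0)}$. Hence a $p$-harmonic function on $\R^n$ is affine if it is rational, entire, or a quotient of entire functions. An algebraic one need not be affine. The proof combines a mountain pass argument in $\C^n$ with the Cauchy--Kovalevskaya theorem along null lines.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Throughout, $n\ge2$, $1<p<\infty$ and $p\ne2$. A real function is $p$-harmonic if it is a continuous weak solution of
\[
\diver\bigl(\abs{Du}^{p-2}Du\bigr)=0 .
\]
Lewis \cite{Lewis1980} asked whether a nonconstant real analytic $p$-harmonic function can have a critical point or, equivalently, whether a $p$-harmonic polynomial can be non-affine. He excluded this in the plane and in degree two, Tkachev \cite{Tkachev} in degree three, and Lewis and Vogel \cite{LewisVogel} in degree four. Manfredi and Sobral \cite{MS} excluded all degrees when $n\ge3$ and $p\ge n-1/13$, and Dai and Li \cite{DaiLi} did so in low dimensions. The question has now been answered in the negative for all $n$ and $p$, by Li, Ma and Zhu \cite{LMZ} and by Akman, Vogel and Yaz\i c\i\ \cite{AVY}. In this paper we prove a universal estimate which implies their answer, and which extends it from polynomials to rational and transcendental functions.

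For $z,w\in\C^n$ write $z\cdot w=\sum z_jw_j$, and put
\begin{equation}\label{eq:E}
\E_p(u)=(Du\cdot Du)\,\Delta u+(p-2)\,D^2u[Du,Du].
\end{equation}
A real $C^2$ function is $p$-harmonic if and only if $\E_p(u)=0$. The ``if'' part follows from the equivalence of viscosity and weak solutions \cite{JJ}.

\begin{theorem}\label{thm:main}
There is a constant $C=C(n,p)$ with the following property. Let $u$ be $p$-harmonic in $\{x\in\R^n:\abs{x-x_0}<r\}$, and suppose that $Bu=A$ there, where $A$ and $B\not\equiv0$ are holomorphic in $\{z\in\C^n:\abs{z-x_0}<r\}$. Then $u$ is real analytic, it has no critical point unless it is constant, and
\begin{equation}\label{eq:main}
\abs{D^2u(x_0)}\le\frac Cr\,\abs{Du(x_0)}.
\end{equation}
\end{theorem}

No bound on $u$, $A$ or $B$ is assumed. Letting $r\to\infty$ gives a Liouville theorem without any growth condition.

\begin{corollary}\label{cor:main}
A $p$-harmonic function on $\R^n$ which is a quotient of two entire functions is affine. In particular, every rational $p$-harmonic function on $\R^n$ is affine, and so is every real, everywhere convergent power series $u$ with $\E_p(u)=0$.
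\end{corollary}

\begin{remark}
With $B=1$, the estimate bounds the radius of convergence of a $p$-harmonic function from above by $C\abs{Du}/\abs{D^2u}$. By contrast, all harmonic functions on $\R^n$ are entire. The constant comes from a compactness argument and is not explicit. We do not settle whether a nonconstant $C^\infty$ solution can have a critical point of infinite order.
\end{remark}

\begin{remark}\label{rem:sharp}
Corollary~\ref{cor:main} fails if real poles are allowed, since $x_1/\abs x^2$ is $n$-harmonic away from the origin. It also fails if ``rational'' is replaced by ``algebraic and real analytic''. To see this, use the hodograph method with
\[
W(\xi)=(\xi_1^2-\xi_2^2)(1+\abs\xi^2)^{1/4}=g(\rho)\cos2\theta,\qquad g=\rho^2(1+\rho^2)^{1/4}.
\]
One computes
\[
g''=\frac{(1+\frac52\rho^2)(2+\frac32\rho^2)}{(1+\rho^2)^{7/4}},\qquad
\frac{g'}\rho-\frac{4g}{\rho^2}=-\frac{2+\frac32\rho^2}{(1+\rho^2)^{3/4}}.
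\]
In the polar frame, the diagonal entries of $D^2W$ are these two quantities times $\cos2\theta$, and the off-diagonal entry is $-2(g/\rho)'\sin2\theta$. Hence $\det D^2W<0$ everywhere. Since also $\abs{DW}\ge2\rho$, the map $DW$ is a diffeomorphism of $\R^2$. The Legendre transform $v$ of $W$ is therefore algebraic, real analytic on $\R^2$, and not affine. The identity
\[
(1+\rho^2)W_{\rho\rho}+\bigl(1+\tfrac52\rho^2\bigr)\bigl(\rho^{-1}W_\rho+\rho^{-2}W_{\theta\theta}\bigr)=0
\]
says that $x_3+v(x_1,x_2)$ is $\frac72$-harmonic on $\R^3$.
\end{remark}

From \cite{LMZ,AVY} we take two ideas: the use of the Lie norm, whose complex gradient is null, and the invariance of $\{Du\cdot Du=0\}$ under the gradient flow. Those papers solve an extremal problem on that set, which is compact modulo dilations for a homogeneous polynomial. We look instead for a mountain pass, and we recover compactness from the Cauchy--Kovalevskaya theorem. Their theorems are not used below.

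Section~\ref{sec:local} contains three local lemmas and Section~\ref{sec:pass} a topological one. We exclude critical points in Section~\ref{sec:critical}, prove a universal doubling estimate in Section~\ref{sec:doubling}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Three local lemmas}\label{sec:local}

We use three classical facts; see \cite{DiBenedetto,Lewis1983,Lindqvist}. A locally bounded family of $p$-harmonic functions is precompact in $C^1_{\rm loc}$, and its limits are $p$-harmonic. A $p$-harmonic function is real analytic where its gradient does not vanish. By Harnack's inequality, a nonconstant $p$-harmonic function on $\R^n$ takes both signs.

Write $z=x+iy$ and $h(z)=z\cdot z$, and call $z$ \emph{null} if $h(z)=0$. For a real function $\Psi$ put $\partial\Psi=D_x\Psi-iD_y\Psi$, so that $d\Psi(v)=\Re(\partial\Psi\cdot v)$. A \emph{solution} is a meromorphic function with $\E_p(u)=0$. If $u$ is $p$-harmonic and $Bu=A$ as in the theorem, then $A/B$ is a solution, by the identity theorem. Solutions are preserved by $u\mapsto au+b$, by translations, and by complex linear maps that multiply $h$ by a nonzero constant. We often use the coordinates
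\[
\alpha=z_1-iz_2,\qquad \beta=z_1+iz_2,\qquad z'=(z_3,\dots,z_n),
\]
in which $h=\alpha\beta+z'\cdot z'$. Thus $(\alpha,\beta,z')\mapsto(s\alpha,\ell\beta,\sqrt{s\ell}\,z')$ preserves solutions whenever $s\ell\ne0$.

The first lemma is where $p\ne2$ gives geometric information. The argument along the flow is that of \cite[Proposition~2.17]{AVY}.

\begin{lemma}\label{lem:index}
Let $u$ be a holomorphic solution near $z_0$ with $u(z_0)\ne0$, and let $\Psi$ be a smooth real function with $\partial\Psi$ null at every point. Suppose that $z_0$ is a critical point of $\Phi=\log\abs u-\Psi$, and put $\eta=\partial\Psi(z_0)=Du(z_0)/u(z_0)$. Then either the real Hessian of $\Phi$ at $z_0$ has at least two positive eigenvalues, or $u$ and $Du$ are constant on the line $z_0+\C\eta$ near $z_0$.
\end{lemma}

\begin{proof}
Let $w=\log u$ and $q=Dw\cdot Dw$. The equation becomes
\[
Dw\cdot Dq=Kq,\qquad K=\frac2{2-p}\bigl(\Delta w+(p-1)q\bigr).
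\]
Put $\xi=D^2w(z_0)\eta=\frac12Dq(z_0)$. Since $q(z_0)=0$, we have $\xi\cdot\eta=0$. Along the trajectory of $\dot z=Dw$ through $z_0$,
\[
\dot w=q,\qquad (Dw)^{\textstyle\cdot}=\tfrac12Dq,\qquad \dot q=Kq,\qquad (Dq)^{\textstyle\cdot}=(K-D^2w)Dq+q\,DK .
\]
If $\xi=0$, then $q$ and $Dq$ vanish along the trajectory. So $w$ and $Dw$ are constant on it, and we get the second alternative.

Let $\xi\ne0$, and let $H$ be the real Hessian of $\Phi$ at $z_0$. Differentiating $\partial\Psi\cdot\partial\Psi=0$ shows that $\C\eta$ lies in the kernel of the real Hessian of $\Psi$. Hence $H(\zeta\eta,v)=\Re(\zeta\,\xi\cdot v)$ for all $\zeta\in\C$ and $v\in\C^n$. For $v=\zeta\bar\xi+\lambda\bar\zeta\eta$ with $\lambda>0$, this gives
\[
H(v,v)=H(\zeta\bar\xi,\zeta\bar\xi)+2\lambda\abs\zeta^2\abs\xi^2 .
\]
For large $\lambda$ this is positive for all $\zeta\ne0$, so $H$ is positive definite on a real plane.
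\end{proof}

The second lemma continues a solution along a null line. It is in the spirit of Zerner's theorem for linear equations \cite{Zerner}.

\begin{lemma}\label{lem:CK}
There are $\eps_0\in(0,1)$ and $C_0$, depending only on $n$ and $p$, with the following property. Let $s,\ell>0$, and let $v$ be a solution on $\C^n$ which is holomorphic near $\Pi=\{\beta=0,\ \abs\alpha\le s,\ \abs{z'}\le\sqrt{s\ell}\}$. Suppose that
\[
\abs{v-\alpha}+\ell\abs{v_\beta}\le\eps_0s\quad\text{on }\Pi .
\]
Then, for $\abs\beta\le\eps_0\ell$, the function $v$ is holomorphic at $(0,\beta,0)$ and $\abs{v(0,\beta,0)}\le C_0s$.
\end{lemma}

\begin{proof}
By scaling we may take $s=\ell=1$. The coefficient of $v_{\beta\beta}$ in $\E_p(v)$ is $4(p-2)v_\alpha^2$. By Cauchy's estimates, $v_\alpha$ is close to $1$ on $\frac12\Pi$ when $\eps_0$ is small. Hence $V=Dv-Dv|_{\beta=0}$ solves a system
\[
V_\beta=\sum_iA_i(\alpha,z',V)\,\partial_iV+A_0(\alpha,z',V),\qquad V|_{\beta=0}=0,
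\]
where the $\partial_i$ are the derivatives in $\alpha$ and $z'$. The coefficients are holomorphic and bounded on a polydisc about the origin, with radius and bound depending only on $n$ and $p$. For such a system, the majorant proof of the Cauchy--Kovalevskaya theorem \cite[Chapter~3, \S3]{John} shows that the Taylor series of $V$ at the origin converges and is bounded on a polydisc, with radius and bound depending only on the same constants. The same then holds for $v$. Decreasing $\eps_0$ completes the proof.
\end{proof}

The \emph{polar set} of a meromorphic function is the set where it is not holomorphic. It is empty or an analytic hypersurface.

\begin{lemma}\label{lem:poles}
Let $S$ be the polar set of a solution $u$, and let $\phi$ be a real function, smooth near $z_0\in S$. If $\phi|_S$ has a local minimum at $z_0$, then $\partial\phi(z_0)$ is null.
\end{lemma}

\begin{proof}
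Near a generic point of $S$ we have $u=\sigma^{-k}g$, where $k\ge1$, $g\ne0$ and $\sigma$ is a defining function of $S$. The leading term of $\E_p(u)$ is $(p-1)k^3(k+1)g^3(D\sigma\cdot D\sigma)^2\sigma^{-3k-4}$. So the conormal $D\sigma$ is null at the regular points of $S$.

Suppose that $\partial\phi(z_0)$ is not null. Then the tangential gradient of $\phi$ satisfies $\abs{D_S\phi}\ge c>0$ at the regular points near $z_0$. Adding $\abs{z-z_0}^2$ and a constant, we may assume that the minimum is strict and equal to $0$. For small $\eps>0$, the function $\chi=(\eps-\phi)_+^3$ has compact support in a small neighborhood of $z_0$ in $S$, and
\[
\Delta_S\chi=3(\eps-\phi)_+\bigl(2\abs{D_S\phi}^2-(\eps-\phi)\Delta_S\phi\bigr).
\]
Here $\Delta_S\phi$ is the trace of the Hessian of $\phi$ on the tangent space, so it is bounded. Thus $\int_S\Delta_S\chi>0$ for small $\eps$. But this integral vanishes, because integration over $S$ is a closed current \cite{Lelong}.
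\end{proof}

\section{A mountain pass lemma}\label{sec:pass}

The next lemma is a form of the principle that a mountain pass has Morse index at most one; compare \cite{Hofer}. We need it for a function with a ridge and with only partial compactness.

\begin{lemma}\label{lem:pass}
Let $M$ be a manifold, let $\Phi\colon M\to(c_0,\infty)$ be continuous, where $c_0\ge-\infty$, and let $R_1,R_2$ be disjoint closed subsets of $M$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Off $R=R_1\cup R_2$, the function $\Phi$ is smooth, and its Hessian has at least two positive eigenvalues at every critical point.
\item For $i=1,2$, every point sufficiently close to a given point of $R_i$ can be joined to $R_i$ by a path along which $\Phi$ is nondecreasing.
\item For every $c>c_0$, the set $R_1\cap\{\Phi\ge c\}$ is compact, and every union of components of $\{\Phi>c\}$ on which $\Phi$ is bounded is relatively compact.
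\end{enumerate}
Then no path in $M$ joins $R_1$ to $R_2$.
\end{lemma}

\begin{proof}
By (a), $\Phi$ has no local maximum off $R$. Moreover, each $z\notin R$ has a neighborhood $W\subset M\setminus R$ such that $W\cap\{\Phi>\Phi(z)\}$ is connected. This is clear at a regular point. At a critical point, choose coordinates $(s,t)$, with $s\in\R^2$, and a box $W=\{\abs s<\delta,\ \abs t<\delta'\}$ on which $\Phi$ is convex in $s$, and such that $\Phi>\Phi(z)$ on the connected set $W\cap\{\abs s>\delta/2\}$. From any point of $W$, one can reach this set along a segment in the $s$ variable without decreasing $\Phi$.

Assume $R_1\ne\emptyset$ and put $c_1=\max_{R_1}\Phi$. Let $O_c$ be the union of the components of $\{\Phi>c\}$ that meet $R_1$. Call $c>c_0$ \emph{good} if $O_c$ is relatively compact and misses $R_2$. The level $c_1$ is good, and so is any level above a good one. If $c$ is good and $O_c\ne\emptyset$, the maximum of $\Phi$ on $\overline{O_c}$ is a local maximum in $O_c$, so it is attained on $R_1$. Thus $\Phi\le c_1$ on $O_c$. A path from $R_1$ to $R_2$ would lie in some $O_c$, so it suffices to show that every $c>c_0$ is good.

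Suppose that the infimum $c_*$ of the good levels exceeds $c_0$. The set $O=O_{c_*}=\bigcup_{c>c_*}O_c$ misses $R_2$, and $\Phi\le c_1$ on it. By (c),
\[
K=\overline O\cup\bigl(R_1\cap\{\Phi\ge c_*\}\bigr)
\]
is compact. By (b) with $i=2$, it misses $R_2$.

We claim that $K$ is relatively open in $\{\Phi\ge c_*\}$. Let $z\in K$. All points near $z$ with $\Phi>c_*$ belong to $O$. This follows from (b) if $z\in R_1$, and from the first paragraph if $z\notin R$ and $\Phi(z)=c_*$. It is clear if $\Phi(z)>c_*$. A point near $z$ with $\Phi=c_*$ either lies in $R_1$ or is not a local maximum, and in both cases it belongs to $K$. This proves the claim.

Hence $K$ has a relatively compact open neighborhood $V$, disjoint from $R_2$, with $\overline V\cap\{\Phi\ge c_*\}=K$. By compactness and (c), the supremum of $\Phi$ on $\partial V\cup(R_1\setminus V)$ is less than $c_*$. So $O_c\subset V$ for $c$ slightly below $c_*$. Such a level is good, a contradiction.
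\end{proof}

\section{Critical points of quotients}\label{sec:critical}

Let $\mathcal R=\{\lambda x:\lambda\in\C,\ x\in\R^n\}$. The Lie norm is
\[
L(z)=\max_{e,e'}\abs{z\cdot(e-ie')}=\Bigl(\abs z^2+\sqrt{\abs z^4-\abs{h(z)}^2}\Bigr)^{1/2},
\]
where the maximum is over real orthonormal pairs. Both expressions equal $a+b$ at $z=e^{i\theta}(ae_1+ibe_2)$, $a\ge b\ge0$. The norm is smooth off $\mathcal R$. After a real orthogonal change of variables, any $z\notin\mathcal R$ has coordinates $(\alpha,\beta,0)$ with $\alpha=L(z)>\abs\beta$. Since $L\ge\abs\alpha$, with equality when $z'=0$ and $\abs\beta<\abs\alpha$, we have
\begin{equation}\label{eq:Lie}
L=\abs\alpha+O(\abs{z'}^2)\quad\text{as }z'\to0,\text{ locally uniformly in }\{\abs\beta<\abs\alpha\}.
\end{equation}
In particular, $\partial L(z)$ is a nonzero multiple of the null vector $e_1-ie_2$, which spans the $\beta$ axis.

\begin{lemma}\label{lem:compact}
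Let $u=A/h^k$ be a solution whose polar set is $\{h=0\}$, where $A$ is a homogeneous polynomial of degree $m+2k$ and $m\ge2$. Let $O$ be a union of components of $\{h\ne0,\ u=1,\ L<\rho\}$. If $\inf_OL>0$, then $\inf_O\abs h>0$.
\end{lemma}

\begin{proof}
Suppose not. The function $\theta(b)=\sup\{\rho-L(z):z\in O,\ \abs{h(z)}\le b\}$ is positive, nondecreasing and semialgebraic. So it is asymptotic to a multiple of a power of $b$ as $b\to0$ \cite{BCR}, and $\theta(2b)\le C\theta(b)$ for small $b$. Choose $z_j\in O$ with $\abs{h(z_j)}\le1/j$ and $\rho-L(z_j)\ge(1-1/j)\theta(1/j)$. Put $a_j=\rho-L(z_j)$ if $\theta(0+)=0$, and $a_j=\theta(2/j)-(\rho-L(z_j))+1/j$ otherwise. In both cases $0<a_j\to0$, and there is $C_1>0$ such that, for large $j$,
\begin{equation}\label{eq:depth}
L(z_j)+a_j\le\rho,\qquad L\ge L(z_j)-C_1a_j\quad\text{on }O\cap\{\abs h\le2\abs{h(z_j)}\}.
\end{equation}

Choose orthonormal coordinates, depending on $j$, in which $z_j=(\alpha_j,\beta_j,0)$ with $\alpha_j=L(z_j)$. Then $\alpha_j$ stays between two positive constants and $0\ne\beta_j\to0$. Put
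\[
\Lambda_j(\alpha,\beta,z')=\bigl(\alpha_j+a_j\alpha,\ \beta_j(1+\beta),\ \sqrt{a_j\beta_j}\,z'\bigr).
\]
Locally uniformly, by \eqref{eq:Lie},
\begin{equation}\label{eq:zoom}
h_j\coloneqq\frac{h\circ\Lambda_j}{h(z_j)}\to1+\beta,\qquad L\circ\Lambda_j=\alpha_j+a_j\bigl(\Re\alpha+o(1)\bigr).
\end{equation}
Write $u\circ\Lambda_j-1=P_j/h_j^k$, where $P_j\ne0$ is a polynomial of degree at most $m+2k$ with $P_j(0)=0$. Fix a norm on these polynomials. Along a subsequence, the solutions $v_j=(u\circ\Lambda_j-1)/\norm{P_j}$ converge locally uniformly on $\{\beta\ne-1\}$ to $v=P/(1+\beta)^k$, with $P\ne0$. Euler's identity for $u$ reads
\[
\frac{\alpha_j}{a_j}\,\partial_\alpha v_j+\bigl(\alpha\partial_\alpha+(1+\beta)\partial_\beta+z'\cdot D_{z'}-m\bigr)v_j=\frac m{\norm{P_j}} .
\]
Hence $\partial_\alpha v$ is constant, and $v=\mu\alpha+g(\beta,z')$, where $g$ is polynomial in $z'$ and $g(0)=0$.

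By \eqref{eq:depth} and \eqref{eq:zoom}, the following is impossible for large $j$:
\begin{enumerate}[label=$(\ast)$]
\item a path in $\{v_j=0\}$ starts at $0$, stays in a fixed compact subset of $\{\abs\beta\le\frac12,\ \Re\alpha\le\frac12\}$, and ends in $\{\Re\alpha\le-C_1-1\}$.
\end{enumerate}
Indeed, $\Lambda_j$ would map it to a path in $O\cap\{\abs h\le2\abs{h(z_j)}\}$ that ends where $L<L(z_j)-C_1a_j$.

Suppose that $\mu=0$. Choose a direction $e$ in the $(\beta,z')$ space and a small $\delta>0$ such that $g(se)\ne0$ for $0<\abs s\le\delta$. For large $j$, the function $s\mapsto v_j(\alpha,se)$ has no zero on $\abs s=\delta$ when $\alpha\in[-C_1-1,0]$. Its zeros in $\abs s<\delta$ can then be enumerated continuously in the real parameter $\alpha$. Following the one that equals $0$ at $\alpha=0$ gives $(\ast)$. So $\mu\ne0$, and after dividing $v_j$ by $\mu$ we may assume $\mu=1$.

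Suppose that $g$ depends on $z'$. For a suitable small $\beta_0$, the polynomial $g(\beta_0,\cdot)$ is nonconstant on some complex line through $0$, and so it is a branched covering of $\C$ on that line. Lifting a horizontal ray, we find a path $\gamma$ in the $(\beta,z')$ space that starts at $0$, satisfies $\abs\beta\le\abs{\beta_0}$ and $\Re g>-\frac14$, and ends where $\Re g>C_1+2$. For large $j$, the function $v_j(\cdot,\gamma)$ has a unique zero near $-g(\gamma)$, and this zero varies continuously along $\gamma$. This gives $(\ast)$ again.

Therefore $v=\alpha+g(\beta)$ with $g(0)=0$. Take $\ell=1/\eps_0$ and $s$ so large that $\ell\abs{g'(0)}<\eps_0s$. For large $j$, Lemma~\ref{lem:CK} shows that $v_j$ is holomorphic at $(0,-1,0)$. But $h_j$ vanishes there, so this point belongs to the polar set.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $u$ be $p$-harmonic near $0$, with $u(0)=0$ and $Du(0)=0$. Suppose that $Bu=A$, where $A,B\not\equiv0$ are real analytic near $0$. Then, for some integer $m\ge2$, the functions $u_r(x)=r^{-m}u(rx)$ converge in $C^1_{\rm loc}(\R^n)$ as $r\to0$. The limit is a nonzero rational $p$-harmonic function, homogeneous of degree $m$.
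\end{lemma}

\begin{proof}
Let $A_*$ and $B_*$ be the lowest Taylor terms of $A$ and $B$, and let $m=\deg A_*-\deg B_*$. Then $u_r\to A_*/B_*$ pointwise on $\{B_*\ne0\}$. Since $u=o(\abs x)$, we have $m\ge2$. It suffices to show that $\mu(r)=r^{-m}\sup_{\abs x\le r}\abs u$ is bounded as $r\to0$. If not, there are $r_j\to0$ with $\mu(r_j)\to\infty$ and $\mu(2r_j)\le\mu(r_j)$. A subsequence of $u_{r_j}/\mu(r_j)$ then converges uniformly on the closed unit ball to a continuous function of norm one. This function vanishes on the dense set $\{B_*\ne0\}$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $u$ be $p$-harmonic near $x_0$, with $Bu=A$, where $A$ and $B\not\equiv0$ are real analytic near $x_0$. If $Du(x_0)=0$, then $u$ is constant near $x_0$.
\end{proposition}

\begin{proof}
The statement is trivial in dimension one. Let $n$ be the least dimension in which it fails. By Lemma~\ref{lem:blowup}, there is a nonzero rational $p$-harmonic function $u$ on $\R^n$, homogeneous of degree $m\ge2$.

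Suppose that $Du(x_1)=0$ for some $x_1\ne0$. Then $u(x_1)=0$, and we apply Lemma~\ref{lem:blowup} at $x_1$. Euler's identity gives $(x_1/r+x)\cdot Du_r=mu_r$ for the rescaled functions. So their limit is constant in the direction $x_1$, and it is a counterexample in dimension $n-1$. Hence $Du\ne0$ on $\R^n\setminus\{0\}$, and $u$ is real analytic there.

The polar set $S$ of $u$ is thus a cone that misses $\mathcal R\setminus\{0\}$. If $S\not\subset\{h=0\}$, the $0$-homogeneous function $\phi=\log\abs z-\frac12\log\abs h$ attains its minimum on $S\setminus\{h=0\}$ at some $z\notin\mathcal R$. There
\[
\partial\phi=\frac{\bar z}{\abs z^2}-\frac zh,\qquad \partial\phi\cdot\partial\phi=\frac{\abs h^2-\abs z^4}{h\abs z^4}\ne0,
\]
contrary to Lemma~\ref{lem:poles}. Since $S$ is invariant under conjugation, either $u$ is a polynomial, or $u=A/h^k$ with polar set $\{h=0\}$.

We apply Lemma~\ref{lem:pass} with $c_0=-\infty$ and
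\[
M=\{z\notin S:u(z)=1\},\quad \Phi=\log\abs u-m\log L,\quad R_1=M\cap\R^n,\quad R_2=(M\cap\mathcal R)\setminus\R^n .
\]
By Euler's identity, $M$ is a manifold transversal to the complex lines through $0$, and $\Phi$ is constant on those lines. Since $u$ is real, $R_2$ is the intersection of $M$ with the subspaces $e^{i\pi l/m}\R^n$, $0<l<m$. So $R_2$ is closed in $M$.

For (a), let $z=(\alpha_0,\beta_0,0)$, with $\alpha_0>\abs{\beta_0}$, be a critical point of $\Phi|_M$. It is a critical point of $\Phi$ in $\C^n$, and the two Hessians have equally many positive eigenvalues. Apply Lemma~\ref{lem:index} with $\Psi=m\log L$. In its second alternative, $Du$ is a constant nonzero null vector on the line $\{(\alpha_0,\beta,0)\}$, except possibly at the pole $\beta=0$. This is impossible at the real point $\beta=\alpha_0$, where $Du$ is real. So (a) holds.

For (b), a point near $M\cap\mathcal R$ has the form $\lambda(x+i\tau\nu)$, with $x,\nu$ real and orthonormal and $\tau\ge0$ small. Since $u$ is real and $u(x)\ne0$,
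\[
\frac d{ds}\Phi(x+is\nu)=O(s)-\frac m{1+s}<0\qquad(0\le s\le\tau).
\]
Decreasing $s$ to $0$, and adjusting $\lambda$ so as to stay in $M$, gives a short path as required.

For (c), the set $R_1\cap\{\Phi\ge c\}$ is compact because $u$ is continuous on $\R^n$ and $u(0)=0$. The rest of (c) is clear if $u$ is a polynomial, and is Lemma~\ref{lem:compact} otherwise.

Finally, $u$ takes both signs, so it has a real zero $x_1\ne0$. Put $\gamma(s)=x_1+\delta e^{is}Du(x_1)$ for $0\le s\le\pi$. If $\delta$ is small, $u(\gamma)$ does not vanish, and its argument goes from $0$ to $\pi$. Then $\gamma/u(\gamma)^{1/m}$ is a path in $M$ from $R_1$ to $M\cap e^{-i\pi/m}\R^n$. The latter set is contained in $R_2$ because $m\ge2$. This contradicts Lemma~\ref{lem:pass}.
\end{proof}

\section{A doubling estimate}\label{sec:doubling}

We first exclude the limits that play the role of homogeneous polynomials of infinite degree. In the next two lemmas, points of $\C^n$ are written $(t,z)$, with $z=x+iy\in\C^{n-1}$. We consider entire functions $f$ on $\C^{n-1}$ such that
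\begin{equation}\label{eq:band}
\abs{f(z)}\le e^{\abs y},\qquad U=e^tf(z)\ \text{ is real and $p$-harmonic on }\R^n .
\end{equation}
By the three lines theorem, $\log\sup_x\abs{f(x+iy)}$ is a convex function of $y$.

\begin{lemma}\label{lem:decay}
If \eqref{eq:band} holds, then $\lambda(\tau)=e^{-\tau}\sup_{\abs y=\tau}\abs f$ tends to $0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Assume $f\not\equiv0$. The function $\log\lambda$ is convex and nonpositive, so $\lambda$ decreases to a limit $\lambda_\infty$. Suppose that $\lambda_\infty>0$. Write $z=(\zeta,z')$. For each large $T$, after a real rigid motion depending on $T$, we have $\abs{f(iT,0)}\ge(1-1/T)\lambda(T)e^T$. The function $F_T=e^{i\zeta}f$ satisfies
\begin{equation}\label{eq:parabolic}
\abs{F_T(\zeta,z')}\le\lambda(\Im\zeta)\exp\frac{\abs{y'}^2}{2\Im\zeta}\qquad(\Im\zeta>0),
\end{equation}
and $c_T=F_T(iT,0)$ satisfies $\abs{c_T}\to\lambda_\infty$. Along a sequence, $c_T\to c$.

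Put $\tau=\sqrt T$. By \eqref{eq:parabolic} and Cauchy's estimates, $F_T(iT,\sqrt\tau x')\to c$ uniformly for real $\abs{x'}\le1$. For such $x'$, the function $F_T(\cdot,\sqrt\tau x')$ is bounded by $\lambda(\tau)$ on $\{\Im\zeta\ge\tau\}$. If $\omega$ is the harmonic measure of this half-plane at $iT$, then
\[
\int\abs{F_T(\cdot,\sqrt\tau x')-c}^2\,d\omega\le\lambda(\tau)^2-2\Re\bigl(\bar c\,F_T(iT,\sqrt\tau x')\bigr)+\abs c^2\to0
\]
uniformly in $x'$. By Fubini's theorem there are real $\xi_T$ such that
\[
G_T(\zeta,z')=F_T(\xi_T+\tau\zeta,\sqrt\tau z')\quad\text{satisfies}\quad\int_{\abs{x'}\le1}\abs{G_T(i,x')-c}^2\,dx'\to0 .
\]
(If $n=2$, the variables $z'$ and the last integration are absent.) By \eqref{eq:parabolic}, the $G_T$ form a normal family on $\{\Im\zeta>0\}$. Any limit $G$ satisfies $\abs{G(\zeta,x')}\le\abs c$ and $G(i,x')=c$ for real $\abs{x'}\le1$. By the maximum principle in $\zeta$ and the identity theorem, $G\equiv c$.

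Translate $\xi_T$ to the origin, and use the coordinates $\alpha=t-i\zeta$ and $\beta=t+i\zeta$. Composing $U$ with $(\alpha,\beta,z')\mapsto(\alpha,-2\tau(1+\beta),i\sqrt{2\tau}z')$, we see that
\[
v_T=c^{-1}e^\alpha\,G_T\Bigl(i(1+\beta)+\frac{i\alpha}{2\tau},\ i\sqrt2\,z'\Bigr)-1
\]
is an entire solution. It converges to $e^\alpha-1$ locally uniformly on $\{\Re\beta>-1\}$. Lemma~\ref{lem:CK}, with $\ell=2/\eps_0$ and $s=\eps_0/2$, shows that $v_T(0,-2,0)$ stays bounded, and hence so does $G_T(-i,0)$. But $f$ is real on $\R^{n-1}$, so $\abs{G_T(-i,0)}=e^{2\tau}\abs{G_T(i,0)}\to\infty$.
\end{proof}

\begin{lemma}\label{lem:band}
If \eqref{eq:band} holds, then $f\equiv0$.
\end{lemma}

\begin{proof}
Otherwise $U$ is nonconstant, so $f$ takes both signs on $\R^{n-1}$. The set $\{f\ne0\}\subset\C^{n-1}$ is connected, so it contains a path $\gamma$ from a real point with $f>0$ to a real point with $f<0$. For $0<\eps\le1$ put
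\[
\Phi_\eps=\log\abs f-\abs y-\eps\sqrt{1+\abs x^2},
\]
and fix $c_0<\min_\gamma\Phi_1$. Let $M=\{\Phi_\eps>c_0\}$, and let $R_1$ and $R_2$ be the sets of real points of $M$ where $f>0$ and $f<0$. Since $\gamma\subset M$, it suffices to verify the hypotheses of Lemma~\ref{lem:pass} for some $\eps$.

By Lemma~\ref{lem:decay}, we have $\abs y\le\tau_1$ on $M$, with $\tau_1$ independent of $\eps$, and the sets $\{\Phi_\eps\ge c\}$ are compact. This gives (c).

On $M$ we have $\abs f\ge e^{c_0}$, and the derivatives of $f$ are bounded on $\{\abs y\le1\}$. Since $f$ is real, there is $\tau_0>0$, independent of $\eps$, with the following property. If $x+i\tau\nu\in M$, with $\abs\nu=1$ and $0<\tau\le\tau_0$, then
\[
\frac d{ds}\Phi_\eps(x+is\nu)=O(s)-1\le-\frac12\qquad(0<s\le\tau).
\]
This gives (b), and shows that non-real critical points in $M$ satisfy $\abs y\ge\tau_0$.

Suppose that (a) fails for a sequence $\eps_j\to0$, at critical points $x_j+iy_j$. Along a subsequence, $y_j\to y_*\ne0$ and $f(x_j+\cdot)\to f_*$, where $f_*$ satisfies \eqref{eq:band} and $f_*(iy_*)\ne0$. Put $U_*=e^tf_*$ and $\Psi=\Re t+\abs y$. Then $(0,iy_*)$ is a critical point of $\log\abs{U_*}-\Psi$, and the Hessian there has at most one positive eigenvalue. The vector $\partial\Psi=(1,-iy/\abs y)$ is null. By Lemma~\ref{lem:index}, $DU_*$ is a constant nonzero null vector on the line $s\mapsto(s,\,iy_*-isy_*/\abs{y_*})$. This is impossible at the real point $s=\abs{y_*}$.
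\end{proof}

We return to the notation $z=x+iy\in\C^n$, and put
\[
N(z)=\abs z+2\abs y,\qquad \mathfrak m_u(r)=\max_{N\le r}\abs u .
\]
Let $\mathcal F$ be the class of functions that are holomorphic near $\{N\le1\}$, and real and $p$-harmonic on the real unit ball. The rescaling in the next proof is of the type used in Zalcman's lemma \cite{Zalcman} and in Wiman--Valiron theory \cite{Hayman}. The norm $N$ is chosen to force the rescaling to take place near $\R^n$.

\begin{proposition}\label{prop:doubling}
There is $C=C(n,p)$ such that $\mathfrak m_u(1/2)\le C\,\mathfrak m_u(1/4)$ for all $u\in\mathcal F$.
\end{proposition}

\begin{proof}
We shall use the identity
\begin{equation}\label{eq:exp}
\E_p(e^{\xi\cdot z})=(p-1)(\xi\cdot\xi)^2e^{3\xi\cdot z},
\end{equation}
which shows that $e^{\xi\cdot z}$ is a solution only if $\xi$ is null.

Suppose that $u_j\in\mathcal F$ and $\mathfrak m_{u_j}(1/2)>2^j\mathfrak m_{u_j}(1/4)$. Let $z_j$ maximize $\abs{u_j}(1-N)^j$ on $\{N\le1\}$. The maximum exceeds $\mathfrak m_{u_j}(1/4)$, so $1/4<N(z_j)<1$. Put $\rho_j=(1-N(z_j))/j$ and $w_j=z_j/\rho_j$. Then $N(w_j)\ge j/3$, and
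\begin{equation}\label{eq:pick}
\frac{\abs{u_j(\rho_jw)}}{\abs{u_j(z_j)}}\le\Bigl(1-\frac{N(w)-N(w_j)}j\Bigr)^{-j}\qquad\text{if }N(w)-N(w_j)<j .
\end{equation}
We pass to subsequences freely, and assume that $w_j/\abs{w_j}\to a+ib$.

Suppose that $\abs{\Im w_j}\to\infty$ and $\Im w_j/\abs{\Im w_j}\to\nu$. Then $N(w_j+z)-N(w_j)\to\Re(\xi\cdot z)$, where $\xi=a-i(\abs b+2)\nu$. By \eqref{eq:pick} and Liouville's theorem, $u_j(z_j+\rho_jz)/u_j(z_j)\to e^{\xi\cdot z}$. Since $\abs{\Im\xi}>\abs{\Re\xi}$, this contradicts \eqref{eq:exp}.

So we may assume that $\Im w_j\to y_0$. Then $\abs a=1$, and after a rotation $a=e_1$. By \eqref{eq:pick}, the functions $u_j(\Re z_j+\rho_jz)/\abs{u_j(z_j)}$ converge to an entire function $U$ with
\[
\abs{U(iy_0)}=1,\qquad\abs{U(z)}\le e^{x_1+2\abs y}.
\]
It is real and $p$-harmonic on $\R^n$. Put $f=e^{-z_1}U$, so that $\abs f\le e^{2\abs y}$.

We now improve this bound. Write $y=(y_1,y'')$, fix $\eps>0$, and put
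\[
\psi(y)=(\eps^2y_1^2+\abs{y''}^2)^{1/2},\qquad g(\tau)=\log\sup_{\psi(y)=\tau}\abs{f(x+iy)}\quad(\tau\ge0).
\]
By the three lines theorem, $g$ is convex. It grows at most linearly, so its slope increases to a finite limit $\sigma$. Choose points $\zeta_j$ with $\psi(\Im\zeta_j)=j$ and $\log\abs{f(\zeta_j)}\ge g(j)-1/j$, and assume that $D\psi(\Im\zeta_j)\to\omega$. Then $\eps^{-2}\omega_1^2+\abs{\omega''}^2=1$, and
\[
g\bigl(\psi(\Im\zeta_j+y)\bigr)-g(j)\to\sigma\,\omega\cdot y .
\]
By Liouville's theorem, $f(\zeta_j+z)/f(\zeta_j)\to e^{-i\sigma\omega\cdot z}$. Hence $e^{z_1-i\sigma\omega\cdot z}$ is a solution, and $e_1-i\sigma\omega$ is null. This forces $\omega_1=0$, then $\abs\omega=1$, and so $\abs\sigma=1$. Therefore $g(\tau)\le g(0)+\tau\le\tau$.

Letting $\eps\to0$, we get $\abs f\le e^{\abs{y''}}$. So $f$ does not depend on $z_1$, and it satisfies \eqref{eq:band}. Since $f\not\equiv0$, this contradicts Lemma~\ref{lem:band}.
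\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $x_0=0$, $r=1$, $u(0)=0$, and that $u$ is not constant. Since $Bu=A$, it is not constant on any open set. By Proposition~\ref{prop:critical}, $u$ has no critical point, so it is real analytic. Hence the polar set $S$ of $A/B$ contains no real point.

Suppose that $S$ meets $\{\abs x+\abs y<1\}$. For small $\delta>0$, the function $\phi=\sqrt{\delta+\abs x^2}+\abs y$ takes a value less than $1$ on $S$. Since $\phi\ge\abs z$, it attains its minimum on $S$. At the minimum point $y\ne0$ and $\abs{\Re\partial\phi}<1=\abs{\Im\partial\phi}$, contrary to Lemma~\ref{lem:poles}. So $u$ extends holomorphically to $\{\abs x+\abs y<1\}$, and $z\mapsto u(z/2)$ belongs to $\mathcal F$.

It remains to prove that $\abs{D^2v(0)}\le C\abs{Dv(0)}$ for all $v\in\mathcal F$ with $v(0)=0$ and $\mathfrak m_v(1/2)=1$. Cauchy's estimates bound $\abs{D^2v(0)}$, so we only need a lower bound for $\abs{Dv(0)}$. Suppose that $Dv_j(0)\to0$ for a sequence of such functions. A subsequence converges locally uniformly on $\{N<1/2\}$ to a holomorphic function $v$. It is $p$-harmonic on the real ball of radius $1/2$, with $v(0)=0$ and $Dv(0)=0$. By Proposition~\ref{prop:critical}, $v\equiv0$. But Proposition~\ref{prop:doubling} gives $\mathfrak m_v(1/4)\ge1/C$, a contradiction.
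\end{proof}

\end{document}
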